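\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of conditional GWP for the quintic NLS]{A short proof of conditional global well-posedness for the periodic quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

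\begin{abstract}
Yu and Yue proved that a solution of the defocusing quintic Schr\"odinger equation on a rectangular torus $\T^2$ is global provided that its critical $H^{1/2}$ norm stays bounded. We give a short proof that uses no profile decomposition, stability theory or minimal counterexample, and does not use the corresponding theorem on $\R^2$. A Morawetz inequality shows that every chain of concentration bubbles ends. The last bubble of a chain leaves behind a linear wave, and Bessel's inequality limits the number of such waves.

\smallskip\noindent
\textbf{Keywords}: NLS, critical norm, torus, Morawetz inequality

\noindent
\textit{Mathematics Subject Classification (2020):} 35Q55, 35R01
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the defocusing quintic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
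(i\partial_t+\Delta)u=F(u):=|u|^4u,\qquad u(0)=u_0\in H^{1/2}(\T^2),
\end{equation}
on $\T^2=\R^2/(\lambda_1\Z\times\lambda_2\Z)$. The periods $\lambda_1,\lambda_2>0$ are fixed, and their ratio may be rational or irrational.

\subsection{Setup of NLS}
On $\R^2$ the equation is invariant under $u\mapsto N^{1/2}u(N^2t,Nx)$. This scaling preserves the norms of $L^\infty_t\dot H^{1/2}_x$ and $L^8_{t,x}$, so the data in \eqref{NLS} have critical regularity. Mass lies below this regularity and energy lies above it, and no conserved quantity is known to control the critical norm of such data. One therefore asks whether growth of the critical norm is the only obstruction to global existence.

\subsection{History and related works}
\subsubsection{Results in $\R^d$}
For the $\dot H^{1/2}$-critical equation, the question was answered affirmatively by Kenig and Merle \cite{KM} when $d=3$ and by Murphy \cite{Mu} when $d\ge4$. Both construct a minimal counterexample and exclude it with the Morawetz inequality of Lin and Strauss \cite{LS}. In the plane, the weight $|x|$ in that inequality produces a term of the wrong sign. Yu \cite{Yu} settled the case $d=2$ by means of long-time Strichartz estimates in atomic spaces and a frequency-localized interaction Morawetz inequality. A recent preprint of Wang \cite{Wa} needs no a priori bound for data in $H^s(\R^2)$, $s>1/2$, but does not reach the endpoint.

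\subsubsection{Results in $\T^d$}
The scale-invariant Strichartz estimates on tori are due to Bourgain \cite{Bo93}, Bourgain and Demeter \cite{BD}, and Killip and Vi\c{s}an \cite{KV}. Herr, Tataru and Tzvetkov \cite{HTT} built the critical local theory, and Ionescu and Pausader \cite{IP} showed how to transfer a large data theorem from Euclidean space to the torus. Yu and Yue \cite{YY} carried out this transfer for \eqref{NLS}. Their proof combines the theorem of \cite{Yu} with a refined trilinear estimate, a stability theory, linear and nonlinear profile decompositions, and an induction on the critical norm. Song and Zhang \cite{SZ} treated the cubic equation on $\T^3$. For energy-critical equations, Kwak \cite{Kw} replaced perturbation theory by weak limits, while still taking the Euclidean theorem as an input. We know of no proof of the theorem below other than that of \cite{YY}.

\subsection{Main result}
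The space $X^{1/2}$ and the notion of solution are recalled in Section~\ref{sec:prelim}.

\begin{thm}[Yu--Yue \cite{YY}]\label{thm:main}
Let $u_0\in H^{1/2}(\T^2)$ and let $u$ be the solution of \eqref{NLS} with maximal lifespan $I$. Assume that
\[
\sup_{t\in I\cap[-T,T]}\|u(t)\|_{H^{1/2}(\T^2)}<\infty\qquad\text{for every }T>0.
\]
Then $I=\R$, and $u$ is the only solution with data $u_0$. For every $T>0$, the data-to-solution map is defined on a neighborhood of $u_0$ in $H^{1/2}(\T^2)$ and is Lipschitz continuous from this neighborhood to $X^{1/2}([-T,T])$.
\end{thm}

As in \cite{YY}, the theorem is conditional, and continuity of the flow is asserted at the data that satisfy its hypothesis. We also recover the uniform bound that underlies it; see Theorem~\ref{thm:bound}.

The only deep result we quote is the periodic Strichartz estimate, which \cite{YY} needs as well. Beyond it we use the basic properties of the atomic spaces and textbook inequalities. No statement of \cite{YY}, \cite{Yu} or \cite{Kw} is used.

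\subsection{Outline of the proof}
Suppose that $\|u(t)\|_{H^{1/2}}\le E$. We measure time by an additive spacetime norm $\mu$ of $u$, and we must bound $\mu$ on short intervals. A \emph{bubble} is a triple $(N,t,x)$ with $|P_Nu(t,x)|\ge cN^{1/2}$, where $c=c(E)$. A \emph{successor} of a bubble is a later bubble nearby, at a comparable frequency.

\subsubsection*{\bf Step 1} \emph{Local theory.} One quintic estimate shows that $\mu$ controls the solution. The same estimate later shows that a dispersed linear wave hardly interacts with $F(u)$. It rests on the decomposition into frequency cubes from \cite{HTT,KV}.

\subsubsection*{\bf Step 2} \emph{Chains of successors end.} Arbitrarily long chains would produce an infinite chain in a solution on $\R^2$. We exclude this with the Morawetz weight $(T+|x|^2)^{1/2}$ on $[0,T]$. For this weight, Hardy's inequality bounds the term of the wrong sign by $E^2$, while a chain that stays at one scale contributes $\log T$. Local conservation of mass handles the chains that change scale.

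\subsubsection*{\bf Step 3} \emph{Counting.} A bubble without a successor leaves a linear wave in $u$, and this wave persists for a prescribed amount of $\mu$-time. While it persists we find another chain, hence another wave, and so on. The waves are almost orthogonal and are present simultaneously, so there are only $O(E^2/c^2)$ of them.

\smallskip
Several ideas are borrowed. Combining bubbles with local mass and a Morawetz inequality adapted to the parabolic scale goes back to the radial energy-critical work of Bourgain \cite{Bo99} and Tao \cite{Ta05}. Chains of bubbles appear in Tao's work on Navier--Stokes \cite{TaNS}. The logarithmic divergence is the mechanism of \cite{KM}, and regularized planar weights were used in \cite{Na,CGT}. The extinction lemma is a variant of the one in \cite{IP}. The closest precedent for Proposition~\ref{prop:radiation} is the weak scattering of \cite{Kw}. What we believe to be new is that a one-particle Morawetz inequality suffices for this planar problem, and that the nested count of Step 3 can replace induction on the norm.

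\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lwp} contains the local theory. Section~\ref{sec:euclid} studies the Euclidean limits and Section~\ref{sec:bubbles} the bubbles. Section~\ref{sec:proof} carries out the count and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Implicit constants may depend on $\lambda_1,\lambda_2$. We write $\Gamma=\frac{2\pi}{\lambda_1}\Z\times\frac{2\pi}{\lambda_2}\Z$ and $\la f,g\ra=\int f\bar g\,dx$. For $x\in\T^2$, $|x|$ is the distance to the origin. The norm $\|\cdot\|_p$ is the \emph{spacetime} $L^p$ norm over the time interval under discussion.

Fix a smooth radial $\varphi:\R^2\to[0,1]$ that equals $1$ on $|\xi|\le1$ and vanishes for $|\xi|\ge2$. The letters $K,M,N$ denote powers of two. Let $P_{\le N}$ be the multiplier with symbol $\varphi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $\dot P_N=P_{\le N}-P_{\le N/2}$. On $\R^2$ frequencies range over $2^\Z$. On $\T^2$ they are at least $1$, and we use $P_1=P_{\le1}$ and $P_N=\dot P_N$ for $N\ge2$.

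\subsection{Atomic spaces}
Let $U^2$ be the atomic space generated by the step functions $\sum_k z_k\mathbf 1_{[t_{k-1},t_k)}$ with $\sum_k|z_k|^2=1$. Let $V^2$ be the space of right-continuous functions of finite $2$-variation that vanish at $-\infty$. For a compact interval $I$, let $U^2(I)$ and $V^2(I)$ be the restriction spaces. Following \cite{HTT}, put
\[
\|u\|_{X^s(I)}^2=\sum_{\xi\in\Gamma}(1+|\xi|^2)^{s}\big\|e^{it|\xi|^2}\hat u(t,\xi)\big\|_{U^2(I)}^2,
\]
and define $Y^s(I)$ in the same way with $V^2(I)$. We require elements of $X^s(I)$ to be continuous in $H^s$, and we abbreviate $X=X^{1/2}$ and $Y=Y^{1/2}$. These Banach norms increase with $I$ and are subadditive, up to a constant, over adjacent intervals.

\begin{prop}[{\cite[Propositions 2.8, 2.10, 2.11]{HTT}}]\label{prop:atomic}
Let $t_0\in I$, $s\geq0$, and $\D f(t)=\int_{t_0}^te^{i(t-t')\Delta}f(t')\,dt'$. Then
\[
\|u\|_{L^\infty_tH^s_x}\lesssim\|u\|_{Y^s(I)}\lesssim\|u\|_{X^s(I)},\qquad \|e^{it\Delta}g\|_{X^s(I)}\lesssim\|g\|_{H^s},
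\]
and for $f\in L^1(I;H^{1/2})$,
\[
\|\D f\|_{X(I)}\lesssim\sup\Big\{\Big|\int_I\la f,v\ra\,dt\Big|:\ \|v\|_{Y^{-1/2}(I)}\le1\Big\}.
\]
\end{prop}

The proofs in \cite{HTT} work one frequency at a time and apply to any torus. They take $t_0=\min I$; another choice changes $\D f$ by a free solution, which the first two bounds control.

Our controlling norm is
\[
\|u\|_{Z(I)}=\mu(I)^{1/9},\qquad \mu(I)=\sum_{N\ge1}N^{-1/2}\int_I\int_{\T^2}|P_Nu|^9\,dx\,dt.
\]

\subsection{Definition of solutions}
A \emph{solution} on an interval $I$ is a function that lies in $X(I')$ for every compact $I'\subset I$ and satisfies $u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\D F(u)(t)$ for all $t_0,t\in I$.

\subsection{Euclidean inequalities}
We realize $\dot H^{1/2}(\R^2)$ as the space of $f\in L^4$ for which
\begin{equation}\label{eq:gagliardo}
\|f\|_{\dot H^{1/2}}^2=C\iint\frac{|f(x+h)-f(x)|^2}{|h|^3}\,dh\,dx
\end{equation}
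is finite. We use the Sobolev and Hardy inequalities (see \cite[Chapters 1--2]{BCD})
\begin{equation}\label{eq:hardy}
\|f\|_{L^4}^2+\int_{\R^2}\frac{|f(x)|^2}{|x|}\,dx\lesssim\|f\|_{\dot H^{1/2}}^2,
\end{equation}
and the Strichartz inequality on $I\times\R^2$ (see \cite[Section 2.3]{TaBook})
\begin{equation}\label{eq:strR2}
\|w\|_{L^\infty_tL^2_x}+\|w\|_4\lesssim\|w(t_0)\|_{L^2}+\|(i\partial_t+\Delta)w\|_{4/3},\qquad t_0\in I.
\end{equation}
By uniqueness for the linear equation, \eqref{eq:strR2} applies to every weakly continuous $w:I\to L^2$ for which the right side is finite.

\section{Local well-posedness}\label{sec:lwp}
In this section time intervals are compact and have length at most $1$.

\subsection{Strichartz estimates}
Let $\Pi_{K,\zeta}$ be the sharp Fourier projection to the square $\zeta+[-K,K]^2$.

\begin{lem}[{\cite{BD}, \cite[Theorem 1.1 and Section 1.1]{KV}}]\label{lem:str}
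For $4<p<\infty$, $K\ge1$ and $\zeta\in\R^2$,
\[
\|\Pi_{K,\zeta}u\|_p\lesssim_pK^{1-4/p}\|\Pi_{K,\zeta}u\|_{Y^0(I)}.
\]
\end{lem}

In particular, using the Littlewood--Paley inequality for the $L^8$ bound,
\begin{equation}\label{eq:dyadic}
\|P_Nu\|_p\lesssim_p N^{1/2-4/p}\|P_Nu\|_Y,\qquad \|u\|_8+\|u\|_Z\lesssim\|u\|_Y.
\end{equation}
Thus, for $u\in Y(I)$, $\mu$ is a finite measure on $I$ without atoms. Define
\[
S_Kf=\Big((2K)^{-2}\int_{\R^2}|\Pi_{K,\zeta}f|^2\,d\zeta\Big)^{1/2},\qquad \|f\|_*=\sup_{K\ge1}K^{-1/9}\|S_Kf\|_{9/2}.
\]
Note that $S_K\bar f=S_Kf$. The square of the $Y^0$ norm is a sum over frequencies, so Minkowski's inequality and Lemma~\ref{lem:str} give
\begin{equation}\label{eq:square}
\|S_Kf\|_p\lesssim_pK^{1-4/p}\|f\|_{Y^0}\quad(4<p<\infty),\qquad \|f\|_*\lesssim\|f\|_{Y^0}.
\end{equation}

\subsection{The quintic estimate}

\begin{lem}\label{lem:quintic}
Let $u_1,\dots,u_5\in Y(I)$ and $\tilde u_j\in\{u_j,\bar u_j\}$, and let $v\in Y^0(I)$ have bounded frequency support. Then
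\[
\Big|\int_I\la\tilde u_1\cdots\tilde u_5,v\ra\,dt\Big|\lesssim\Big(\sum_NN^{-1}\|P_Nv\|_*^2\Big)^{1/2}\sum_\sigma\|u_{\sigma(1)}\|_Y\|u_{\sigma(2)}\|_Y\|u_{\sigma(3)}\|_Y\|u_{\sigma(4)}\|_Z\|u_{\sigma(5)}\|_Z,
\]
where $\sigma$ runs over the permutations of $\{1,\dots,5\}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:quintic}]
By \eqref{eq:dyadic} we may assume that each $u_j$ has bounded frequency support. Decompose the factors dyadically and single out the two highest frequencies $M\ge K$, breaking ties by the index. Up to a permutation, it suffices to treat
\[
\sum_{K\le M}P_M\tilde u_1\cdot W_K,\qquad W_K=P_K\tilde u_2\,P_{\le K}\tilde u_3\,P_{\le K}\tilde u_4\,P_{\le K}\tilde u_5.
\]
Here some of the inequalities between frequencies may be strict, which does not affect the estimates. We have $\|P_{\le K}u_j\|_9\lesssim K^{1/18}\|u_j\|_Z$. Place $P_Ku_2$ in $L^{9/2}$ and the other three factors in $L^9$. Then \eqref{eq:dyadic} and Schur's test give
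\begin{equation}\label{eq:W}
\begin{aligned}
\sum_KK^{2/9}\|W_K\|_{9/5}&\lesssim\|u_4\|_Z\|u_5\|_Z\sum_{K'\le K}\Big(\frac{K'}K\Big)^{1/18}\|P_Ku_2\|_Y\|P_{K'}u_3\|_Y\\
&\lesssim\|u_2\|_Y\|u_3\|_Y\|u_4\|_Z\|u_5\|_Z.
\end{aligned}
\end{equation}
The frequencies of $W_K$ satisfy $|\xi|\le8K$, and $f=(2K)^{-2}\int\Pi_{K,\zeta}f\,d\zeta$. Hence
\[
|\la gW_K,f\ra|=(2K)^{-2}\Big|\int\la W_K\Pi_{16K,\zeta}g,\Pi_{K,\zeta}f\ra\,d\zeta\Big|\lesssim\int_{\T^2}|W_K|\,S_{16K}g\,S_Kf\,dx.
\]
By H\"older's inequality and \eqref{eq:square},
\[
\Big|\int_I\la P_M\tilde u_1\cdot W_K,P_Nv\ra\,dt\Big|\lesssim K^{2/9}\|W_K\|_{9/5}\cdot\Big(\frac NM\Big)^{1/2}\|P_Mu_1\|_Y\cdot N^{-1/2}\|P_Nv\|_*.
\]
The left side vanishes unless $N\lesssim M$. Sum in $K$ by \eqref{eq:W}, and in $N,M$ by Schur's test.
\end{proof}

Apply Proposition~\ref{prop:atomic} to $P_{\le N}F(u)$ and let $N\to\infty$. Lemma~\ref{lem:quintic} and \eqref{eq:square} then yield, for $u,w\in X(I)$ and intervals $I'\subset I$,
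\begin{align}
\|\D(\mathbf 1_{I'}F(u))\|_{X(I)}&\lesssim\|u\|_{Z(I')}^2\|u\|_{X(I')}^3,\label{eq:nl}\\
\|\D(F(u)-F(w))\|_X&\lesssim(\|u\|_Z+\|w\|_Z)(\|u\|_X+\|w\|_X)^3\|u-w\|_X.\label{eq:diff}
\end{align}
For \eqref{eq:diff}, note that at least one of the two $Z$ norms falls on $u$ or $w$. The Duhamel terms are continuous in $H^{1/2}$, because their frequency truncations are continuous and converge uniformly.

\subsection{Local well-posedness}

\begin{prop}\label{prop:lwp}
\begin{enumerate}[\bf (1)]
\item Solutions are unique. Every compact subset of $H^{1/2}(\T^2)$ has a neighborhood on which the data-to-solution map is defined and Lipschitz with values in $X([-\tau_0,\tau_0])$, for some $\tau_0>0$.
\item For $E,J\ge1$ there is $A(E,J)\ge1$ such that every solution on $I$ with $\|u\|_{L^\infty_tH^{1/2}_x}\le E$ and $\mu(I)\le J$ satisfies $\|u\|_{X(I)}\le A(E,J)$.
\end{enumerate}
\end{prop}

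\begin{proof}[Proof of Proposition \ref{prop:lwp}]
{\bf (1)} Suppose that $\|f\|_{H^{1/2}}\le B$ and $\|e^{it\Delta}f\|_{Z([-\tau_0,\tau_0])}\le\delta$. If $\delta=\delta(B)$ is small, \eqref{eq:nl} and \eqref{eq:diff} show that $u\mapsto e^{it\Delta}f-i\D F(u)$ is a contraction of $\{\|u\|_X\le CB,\ \|u\|_Z\le2\delta\}$. The fixed point is Lipschitz in $f$. The norm $\|e^{it\Delta}f\|_{Z([-\tau_0,\tau_0])}$ is uniformly Lipschitz in $f$ and tends to zero with $\tau_0$, so one $\tau_0$ serves for a neighborhood of a compact set. Uniqueness follows from \eqref{eq:diff} on short intervals.

{\bf (2)} Split $I$ into $O(J\eta^{-9})$ intervals $[t_0,t_1]$ on which $\|u\|_Z\le\eta\le1$. By \eqref{eq:nl}, the function $h(t)=\|\D(\mathbf 1_{[t_0,t]}F(u))\|_{X([t_0,t_1])}$ is continuous. It vanishes at $t_0$, and $\|u\|_{X([t_0,t])}\lesssim E+h(t)$. Hence $h\lesssim\eta^2(E+h)^3$, which forces $h\le E$ when $\eta E$ is small. Add up the resulting bounds.
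\end{proof}

\section{Euclidean limits}\label{sec:euclid}

A \emph{Euclidean solution of size $E$} on $[0,T]$, $0<T<\infty$, is a function
\[
v\in C([0,T];L^2_{\rm loc}(\R^2))\cap L^8([0,T]\times\R^2),\qquad\sup_t\|v(t)\|_{\dot H^{1/2}}\le E,
\]
that solves $(i\partial_t+\Delta)v=F(v)$ in the sense of distributions. We put $\Phi(t)=e^{it\Delta}\dot P_1\delta_0$. This is a Schwartz function on $\R^2$, uniformly for bounded $t$.

\subsection{Passing to the limit}

\begin{lem}\label{lem:limit}
Let $N_n\to\infty$. Let $u_n$ be distributional solutions on $[t_n,t_n+TN_n^{-2}]\times\T^2$, continuous in $H^{1/2}$, with $\|u_n(t)\|_{H^{1/2}}\le E$ and $\sup_n\|u_n\|_8<\infty$. Given $x_n\in\T^2$, put
\begin{equation}\label{eq:rescale}
v_n(t,x)=N_n^{-1/2}u_n(t_n+N_n^{-2}t,\,x_n+N_n^{-1}x),\qquad x\in\R^2.
\end{equation}
Along a subsequence, $v_n$ converges in $C([0,T];L^2_{\rm loc})$ to a Euclidean solution $v$ of size $O(E)$. Moreover, $\dot P_Kv_n\to\dot P_Kv$ locally uniformly on $[0,T]\times\R^2$ for each $K$, and $\int_0^T\la F(v_n),\Phi\ra\,dt\to\int_0^T\la F(v),\Phi\ra\,dt$.
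\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
The period cells of $v_n$ exhaust $\R^2$. By scale invariance, when $x$ is restricted to any one cell, the $L^4$ norm and the seminorm \eqref{eq:gagliardo} of $v_n(t)$ are $O(E)$, and the $L^8_{t,x}$ norm of $v_n$ is bounded. On each ball, $v_n$ is therefore bounded in $L^\infty_tH^{1/2}_x$ and $\partial_tv_n$ is bounded in $L^{8/5}_tH^{-2}_x$. The Rellich and Arzel\`a--Ascoli theorems give a convergent subsequence, and Fatou's lemma gives the bounds on $v$. By interpolation $v_n\to v$ in $L^5_{\rm loc}$ of spacetime, so $F(v_n)\to F(v)$ in $L^1_{\rm loc}$ and $v$ solves the equation. The last two assertions follow because $\Phi$ and the kernel of $\dot P_K$ decay rapidly, while the above bounds hold on every unit ball, uniformly in its center.
\end{proof}

\subsection{Regularity and small amplitudes}

\begin{lem}\label{lem:reg}
Let $v$ be a Euclidean solution of size $E$ and put $\omega_K=\|\min(1,|\xi|/K)\,\hat v(0,\xi)\|_{L^2}$, so that $\sum_KK\omega_K^2\lesssim E^2$. With constants depending only on an upper bound for $\|v\|_8$,
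\[
\|P_{>K}v\|_4+K^{-1}\|\nabla P_{\le K}v\|_4\lesssim\omega_K,\qquad\|P_{>K}F(v)\|_{4/3}\lesssim\|v\|_8^4\,\omega_K.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $\tau_yv=v(t,x+y)-v(t,x)$. This function is weakly continuous in $L^2$ and belongs to $L^4_{t,x}$, since $T<\infty$. It solves $(i\partial_t+\Delta)\tau_yv=\tau_yF(v)$, and on every time interval
\[
\|\tau_yF(v)\|_{4/3}\lesssim\|v\|_8^4\|\tau_yv\|_4.
\]
Iterating \eqref{eq:strR2} over intervals on which $\|v\|_8$ is small gives $\|\tau_yv\|_4\lesssim\|\tau_yv(0)\|_{L^2}\lesssim(1+K|y|)\omega_K$. Finally, $P_{>K}$ and the components of $K^{-1}\nabla P_{\le K}$ have the form $\int K^2k(Ky)\tau_y\,dy$ with fixed Schwartz functions $k$.
\end{proof}

\begin{lem}\label{lem:small}
Let $v$ be a Euclidean solution of size $E$ on $[0,T]$ such that $|\dot P_Kv|\le cK^{1/2}$ everywhere, for all $K$. If $cE$ is below an absolute constant, then
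\[
\Big|\int_0^T\la F(v),\Phi\ra\,dt\Big|\lesssim c^2E^3,
\]
with a constant independent of $T$ and of $\|v\|_8$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:small}]
We use the level-set proof of Sobolev's inequality (see \cite{BCD}). Summing the hypothesis gives $|P_{\le K}v|\le4cK^{1/2}$. On the set where $8cK^{1/2}\le|v|<8c(2K)^{1/2}$ we thus have $|v|\le2|P_{>K}v|$, and so $|v|^8\lesssim c^4K^2|P_{>K}v|^4$. On any interval $[0,T']$ where $\|v\|_8\le1$, Lemma~\ref{lem:reg} therefore gives
\[
\|v\|_8^8\lesssim c^4\sum_KK^2\omega_K^4\lesssim c^4E^4.
\]
By continuity in $T'$, this bound holds on $[0,T]$. Now $\Phi=P_{>1/4}\Phi$, and $\|\Phi\|_4\lesssim1$ by \eqref{eq:strR2}. So the integral is $O(\|P_{>1/4}F(v)\|_{4/3})$, which is $O(c^2E^3)$ by Lemma~\ref{lem:reg}.
\end{proof}

\subsection{Local mass and the Morawetz inequality}

\begin{lem}\label{lem:mor}
Let $v$ be a Euclidean solution of size $E$ on $[0,T]$, and let $\chi(x)=\varphi((x-y)/r)$. Then
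\begin{gather}
\Big|\int\chi|v(t)|^2\,dx-\int\chi|v(t')|^2\,dx\Big|\lesssim\frac{E^2|t-t'|}r,\label{eq:mass}\\
\int_0^T\int_{\R^2}\frac{|v|^6}{T^{1/2}+|x|}\,dx\,dt\lesssim E^2.\label{eq:mor}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:mor}]
Let $g$ be a smooth, compactly supported vector field with $|g|+|x||\nabla g|\lesssim1$. Then $|g(x+h)-g(x)|\lesssim\min(1,|h|/|x|)$, so \eqref{eq:gagliardo} and \eqref{eq:hardy} give
\[
\|gf\|_{\dot H^{1/2}}^2\lesssim\|f\|_{\dot H^{1/2}}^2+\int\frac{|f|^2}{|x|}\,dx\lesssim\|f\|_{\dot H^{1/2}}^2.
\]
By duality,
\begin{equation}\label{eq:momentum}
\Big|\int g\cdot\bar f\,\nabla f\,dx\Big|\lesssim\|f\|_{\dot H^{1/2}}^2.
\end{equation}

We regularize as in \cite{CET}. The function $w=P_{\le K}v$ is smooth in $x$ and absolutely continuous in $t$. It solves
\[
(i\partial_t+\Delta)w=F(w)+G,\qquad G=F(v)-F(w)-P_{>K}F(v).
\]
By Lemma~\ref{lem:reg}, $\|G\|_{4/3}\lesssim_v\omega_K$. Therefore
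\begin{equation}\label{eq:comm}
\int_0^T\!\!\int|G|\,(|w|+|\nabla w|)\,dx\,dt\lesssim_{v,T}\omega_K+K\omega_K^2\longrightarrow0\qquad(K\to\infty).
\end{equation}
For \eqref{eq:mass}, take $y=0$ by translation and integrate
\[
\frac d{dt}\int\chi|w|^2\,dx=2\im\int(\nabla\chi\cdot\bar w\nabla w+\chi\bar wG)\,dx.
\]
Use \eqref{eq:momentum} with $g=r\nabla\chi$, and let $K\to\infty$.

For \eqref{eq:mor}, integration by parts gives
\begin{align*}
\frac d{dt}\im\int g\cdot\bar w\nabla w\,dx=\int\Big(&2\sum_{j,k}\partial_jg_k\re(\partial_j\bar w\,\partial_kw)-\tfrac12(\Delta\dv g)|w|^2+\tfrac23(\dv g)|w|^6\\
&+\re\big[\bar G\,(2g\cdot\nabla w+w\dv g)\big]\Big)\,dx.
\end{align*}
Take $g=\varphi(x/\rho)\nabla a$ with $a=(T+|x|^2)^{1/2}$, so that \eqref{eq:momentum} holds uniformly in $\rho$ and $T$. The weight $a$ is convex, and
\[
\Delta a\ge\frac1a,\qquad|\Delta^2a|\lesssim\frac1{a^3}\le\frac1{T|x|}.
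\]
For fixed $K$, the quantity $\int(|\nabla w|^2+|w|^6+|w|^2/|x|)\,dx$ is bounded in time. Hence the terms in which a derivative falls on $\varphi(x/\rho)$ vanish as $\rho\to\infty$. Integrating in time and using \eqref{eq:comm}, we obtain
\[
\int_0^T\!\!\int\frac{|w|^6}a\,dx\,dt\lesssim E^2+\frac1T\int_0^T\!\!\int\frac{|w|^2}{|x|}\,dx\,dt+o_{K\to\infty}(1).
\]
Hardy's inequality and Fatou's lemma finish the proof.
\end{proof}

\begin{prop}[No infinite chain]\label{prop:rigid}
Let $v$ be a Euclidean solution of size $E$ on $[0,T]$ for every $T$, and let $c,B>0$. There is no sequence $(r_i,t_i,x_i)_{i\ge0}$ with dyadic $r_i\ge1$ and $(t_0,x_0)=(0,0)$ such that, for all $i$,
\begin{equation}\label{eq:chain}
|\dot P_{1/r_i}v(t_i,x_i)|\ge cr_i^{-1/2},\qquad B^{-1}r_i^2\le t_{i+1}-t_i\le Br_i^2,\qquad|x_{i+1}-x_i|\le Br_i.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
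Suppose there is one. Constants may depend on $E,c,B$. Splitting the convolution kernel and using $\|v(t_i)\|_{L^4}\lesssim1$, we get for $R\ge1$
\[
cr_i^{-1/2}\lesssim r_i^{-1}\|v(t_i)\|_{L^2(|x-x_i|\le Rr_i)}+R^{-1}r_i^{-1/2}.
\]
So for a large fixed $R$, the ball $|x-x_i|\le Rr_i$ carries mass $\gtrsim r_i$ at time $t_i$. Apply \eqref{eq:mass} with $r$ a large multiple of $r_i$. It follows that for every $B'$ there is $C(B')$ such that
\begin{equation}\label{eq:bubblemass}
\int_{|x-x_i|\le C(B')r_i}|v(t,x)|^2\,dx\gtrsim r_i\qquad\text{whenever }t\ge0,\ |t-t_i|\le B'r_i^2.
\end{equation}

Put $\rho_k=r_0+\dots+r_k$, $\rho_{-1}=0$, and $R_k^2=r_0^2+\dots+r_k^2\sim t_{k+1}$. Take $B'=B$. By \eqref{eq:bubblemass} and H\"older's inequality, the integral of $|v|^6$ over $[t_i,t_{i+1}]\times\{|x-x_i|\le C(B)r_i\}$ is $\gtrsim r_i$. On this set $|x|\lesssim\rho_i$. Since $r_i\le R_k$ for $i\le k$, inequality \eqref{eq:mor} on $[0,t_{k+1}]$ gives
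\[
1\gtrsim\sum_{i\le k}\frac{r_i}{R_k+\rho_i}\ge\frac12\sum_{i\le k}\frac{r_i}{R_k+\rho_{i-1}}\ge\frac12\log\frac{R_k+\rho_k}{R_k}.
\]
Hence $\rho_k^2\lesssim R_k^2\le\rho_k\max_{i\le k}r_i$, that is, $\rho_k\lesssim\max_{i\le k}r_i$.

As $\rho_k>k$, there is a sequence of indices $k$ along which $r_k=\max_{i\le k}r_i\to\infty$. For these $k$ we have $|x_k|\lesssim\rho_k\lesssim r_k$ and $t_k\lesssim\rho_k^2\lesssim r_k^2$. So \eqref{eq:bubblemass} applies at $t=0$ with a fixed $B'$, and
\[
\frac1{r_k}\int_{|x|\le Cr_k}|v(0,x)|^2\,dx\gtrsim1.
\]
But $|v(0,x)|^2/|x|$ is integrable, so the left side tends to zero by dominated convergence.
\end{proof}

\section{Bubbles}\label{sec:bubbles}

\subsection{Extinction of linear waves}

\begin{lem}\label{lem:ext}
Let $m\in C_c^\infty(\R^2)$, $N,R\ge1$, and
\[
\psi(t,x)=N^{-1}\sum_{\xi\in\Gamma}m(\xi/N)e^{i(x\cdot\xi-t|\xi|^2)}.
\]
On the time interval $[R^3N^{-2},R^{-3}]$ we have $\|\psi\|_\infty\lesssim_mR^{-3/2}N$ and $\|\psi\|_*\lesssim_mR^{-1/36}$.
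\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
We may assume that the interval is nonempty, so $N\ge R^3$. Following Weyl, write
\[
|\psi|^2=\sum_{h\in\Gamma}a_h(t)e^{ih\cdot x},\qquad a_h(t)=e^{-it|h|^2}N^{-2}\sum_{\xi\in\Gamma}m\Big(\frac{\xi+h}N\Big)\overline{m\Big(\frac\xi N\Big)}e^{-2it\xi\cdot h}.
\]
Let $h_1=2\pi l/\lambda_1$ and $\theta=4\pi/\lambda_1^2$. Two summations by parts in $\xi_1$ give $|a_h(t)|\lesssim(1+N\dist(\theta tl,\Z))^{-2}$. The points $\theta tl$ with $|l|\lesssim K$ are $\theta t$-separated and meet $O(1+Kt)$ unit intervals. The sum of our bound over each unit interval is $O(1+(Nt)^{-1})$. There are $O(K)$ values of $h_2$, so for every $K\ge1$,
\begin{equation}\label{eq:weyl}
\sum_{|h|\le3K}|a_h(t)|\lesssim K(1+Kt)\Big(1+\frac1{Nt}\Big)\lesssim K^2\Big(\frac1K+\frac1{KNt}+\frac1{R^3}\Big).
\end{equation}
Since $a_h=0$ unless $|h|\lesssim N$, taking $K\sim N$ proves the first estimate.

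For the second, integrate in $\zeta$ in the definition of $S_K$:
\[
(S_K\psi)^2=\sum_h\Big(1-\frac{|h_1|}{2K}\Big)_+\Big(1-\frac{|h_2|}{2K}\Big)_+a_h(t)e^{ih\cdot x}.
\]
In particular $S_K\psi\lesssim K$ and $\int(S_K\psi)^2\,dx\lesssim1$. So the times $t\le R^{-1}K^{-2}$ contribute $O(R^{-1}K^{1/2})$ to $\|S_K\psi\|_{9/2}^{9/2}$. At any later time in the interval,
\[
K^2>\frac1{Rt}\ge R^2,\qquad(KNt)^2=K^2t\cdot N^2t>R^2.
\]
Then \eqref{eq:weyl} gives $S_K\psi\lesssim KR^{-1/2}$. By \eqref{eq:square}, these times contribute at most a constant times
\[
(KR^{-1/2})^{1/4}\|S_K\psi\|_{17/4}^{17/4}\lesssim R^{-1/8}K^{1/2}.
\]
Thus $\|S_K\psi\|_{9/2}\lesssim R^{-1/36}K^{1/9}$ for every $K$.
\end{proof}

\subsection{Bubbles and their waves}
Fix $E\ge1$. In the rest of this section, $u$ is any solution on a compact interval of length at most $1$ with $\|u\|_{L^\infty_tH^{1/2}_x}\le E$. Fix $c=c(E)\in(0,1/2)$ so that $cE^3$ and $cA(E,1)^9$ are sufficiently small, depending only on the torus.

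\begin{defn}
A \emph{bubble} of $u$ is a triple $b=(N,t,x)$ with $N\ge2$ and $|P_Nu(t,x)|\ge cN^{1/2}$. Its \emph{wave} is
\[
\phi_b(s)=N^{-1/2}e^{i(s-t)\Delta}P_N\delta_x.
\]
For $D\ge2$, a bubble $b'=(N',t',x')$ is a \emph{$D$-successor} of $b$ if
\[
D^{-1}\le N'/N\le D,\qquad D^{-1}\le(N')^2(t'-t)\le D,\qquad N'|x'-x|\le D.
\]
A bubble \emph{lies in} an interval if its time does.
\end{defn}

Observe that $|\la u(t),\phi_b(t)\ra|\ge c$ and $\|\phi_b(s)\|_{\dot H^{-1/2}}\lesssim1$.

\begin{lem}\label{lem:exist}
If $\mu([t_0,t_1])=1$ and $t_1-t_0<c$, then a bubble $(N,t,x)$ with $N^2(t-t_0)\ge c$ lies in $[t_0,t_1]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Otherwise $|P_Nu|\le cN^{1/2}$ at all times $t\in[t_0+cN^{-2},t_1]$, for every $N\ge1$. At these times we use \eqref{eq:dyadic} with $p=9/2$. At the earlier times we use Bernstein's inequality $\|P_Nu(t)\|_{L^9}\lesssim N^{5/18}\|P_Nu\|_Y$. This gives
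\[
1=\mu([t_0,t_1])\lesssim\sum_N\big(c^{9/2}\|P_Nu\|_Y^{9/2}+c\|P_Nu\|_Y^9\big)\lesssim cA(E,1)^9,
\]
contrary to the choice of $c$.
\end{proof}

\begin{lem}\label{lem:orth}
Let $b=(N,t,x)$ and $b'=(N',t',x')$ be bubbles with $D^{-1}(N')^{-2}\le t'-t\le D^{-1}$. If $b'$ is not a $D$-successor of $b$, then $|\la\phi_b(s),\phi_{b'}(s)\ra_{\dot H^{-1/2}}|\lesssim D^{-1/4}$ for all $s$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:orth}]
The inner product vanishes unless $N'/N\in\{\frac12,1,2\}$. In that case it equals $(N')^{-1}\psi(t'-t,x'-x)$, where $\psi$ is as in Lemma~\ref{lem:ext}, with frequency $N'$ and one of three fixed symbols $m$. If $(N')^2(t'-t)\ge D^{1/2}$, apply that lemma with $R^3=D^{1/2}$. Otherwise $N'|x'-x|>D$, because $b'$ is not a $D$-successor. The symbol $m(\eta)e^{-i(N')^2(t'-t)|\eta|^2}$ then has gradient $O(D^{1/2})$, and one summation by parts gives the bound $O(D^{-1/2})$.
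\end{proof}

\subsection{Radiation and chains}

\begin{prop}[A bubble without successors leaves a wave]\label{prop:radiation}
For every $J\ge1$ there is $D(J)$ such that the following holds for all $D\ge D(J)$. Let $b=(N,t,x)$ be a bubble with $N\ge D$. Let $t\le s\le t+D^{-1}$ and $\mu([t,s])\le J$. If no $D$-successor of $b$ lies in $[t,s]$, then
\[
|\la u(s),\phi_b(s)\ra|\ge c/2.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:radiation}]
Otherwise there are counterexamples $u_n$, $b_n=(N_n,t_n,x_n)$, $s_n$ with $D_n\to\infty$. By Duhamel's formula,
\[
\Big|\int_{t_n}^{s_n}\la F(u_n),\phi_{b_n}\ra\,dt\Big|\ge c/2.
\]
Proposition~\ref{prop:lwp} gives $\|u_n\|_{X([t_n,s_n])}\le A:=A(E,J)$. At most three of the pieces $P_M\phi_{b_n}$ are nonzero. Each of them has $M\sim N_n$ and is $N_n^{1/2}$ times a spacetime translate of a function $\psi$ from Lemma~\ref{lem:ext}, with a symbol from a fixed finite list. For fixed $R$ and large $n$ we have $s_n-t_n\le R^{-3}$. So, by Lemmas~\ref{lem:quintic} and~\ref{lem:ext}, the times after $t_n+R^3N_n^{-2}$ contribute $O(R^{-1/36}A^5)$ to the integral. Fix $R$ so that this is at most $c/4$.

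Define $v_n$ by \eqref{eq:rescale}, and put $T_n=\min(R^3,N_n^2(s_n-t_n))$. The wave $\phi_{b_n}$ is the periodization of $N_n^{3/2}\Phi(N_n^2(t-t_n),N_n(x-x_n))$. Unfolding the integral, we find
\[
\Big|\int_0^{T_n}\int_{\R^2}F(v_n)\bar\Phi\,dx\,dt\Big|\ge c/4.
\]
The $L^8_{t,x}$ norm of $v_n$ over each unit ball is $O(A)$, so a time interval of length $\varepsilon$ contributes $O_{A,R}(\varepsilon^{3/8})$. Pass to a subsequence along which $T_n$ converges. Then there is a fixed $T>0$ such that, for large $n$, $T\le T_n$ and the integral over $[0,T]$ has modulus at least $c/5$. Lemma~\ref{lem:limit} yields a Euclidean solution $v$ of size $O(E)$ with
\[
\Big|\int_0^T\la F(v),\Phi\ra\,dt\Big|\ge c/5.
\]

We claim that $|\dot P_Kv|\le cK^{1/2}$ everywhere, for all $K$. If not, then by continuity $|\dot P_Kv(t,y)|>cK^{1/2}$ for some $K$, $y$ and $t\in(0,T]$. For large $n$, the triple $(KN_n,\,t_n+N_n^{-2}t,\,x_n+N_n^{-1}y)$ is then a bubble of $u_n$. It is a $D_n$-successor of $b_n$ and lies in $[t_n,s_n]$, which is excluded. This proves the claim.

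Lemma~\ref{lem:small} now gives $c\lesssim c^2E^3$, with a constant that does not depend on $J$. This contradicts the choice of $c$.
\end{proof}

\begin{prop}[Chains end]\label{prop:chains}
For all $J\ge1$ and $D\ge2$ there is an integer $L=L(J,D)\ge1$ with the following property. No solution $u$ as above has bubbles $b_i=(N_i,t_i,x_i)$, $0\le i\le L$, such that $N_0\ge L$ and, for each $i<L$, $b_{i+1}$ is a $D$-successor of $b_i$ with $\mu([t_i,t_{i+1}])\le J$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
Otherwise, for every $n$ some solution $u_n$ has such a chain with $L=2n$. Choose a bubble of highest frequency in this chain. Its frequency is at least $2n$, and it has at least $n$ bubbles of the chain on one side. After applying the symmetry $u(t)\mapsto\bar u(-t)$ if necessary, we may assume that these come later. Rescale about the chosen bubble by \eqref{eq:rescale}, and lift the centers to $\R^2$ one after another, using shortest displacements. We obtain triples $(r_i^n,t_i^n,x_i^n)$, $0\le i\le n$, that start at $(1,0,0)$ and satisfy \eqref{eq:chain} for $v_n$, with $B=D^3$. By the choice of the bubble, $1\le r_i^n\le D^i$.

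For each fixed $i$ the triples are bounded, so they converge along a diagonal subsequence. Since $t_i^n\ge i/B$, for large $n$ the rescaled interval $[0,T]$ is covered by at most $BT+1$ steps of the chain. By Proposition~\ref{prop:lwp} and \eqref{eq:dyadic}, the $L^8$ norm of $u_n$ on the corresponding interval is bounded. Apply Lemma~\ref{lem:limit} for $T=1,2,\dots$ and diagonalize again. The limit is a Euclidean solution of size $O(E)$ on every $[0,T]$, and it satisfies \eqref{eq:chain} for all $i$. This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main theorem follows from a uniform a priori bound.

\begin{thm}\label{thm:bound}
For every $E\ge1$ there is $C(E)$ such that every solution on a compact interval $I$ with $|I|\le1$ and $\|u\|_{L^\infty_tH^{1/2}_x}\le E$ satisfies $\|u\|_{X(I)}\le C(E)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
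Let $q$ be a sufficiently large integer multiple of $\lceil E^2/c^2\rceil$. Starting from $J_1=1$ and $D_0=\max(1/c,q^4)$, define for $k=1,\dots,q$
\[
D_k=\max(D_{k-1},D(J_k)),\qquad L_k=L(J_k,D_k),\qquad J_{k+1}=1+L_kJ_k,
\]
using Propositions~\ref{prop:radiation} and~\ref{prop:chains}. Put $\tau=\min_kD_k^{-1}(D_k+L_k)^{-2}$, and note that $\tau<c$. All these numbers depend only on $E$. By subdivision and Proposition~\ref{prop:lwp}, it suffices to show that $\mu(I)<J_{q+1}$ when $|I|\le\tau$. Suppose instead that $|I|\le\tau$ and $\mu(I)\ge J_{q+1}$.

We construct compact intervals $I=I_{q+1}\supset I_q\supset\dots\supset I_1$ and bubbles $b_k=(N_k,t_k,x_k)$, $1\le k\le q$, such that
\begin{enumerate}[\bf (a)]
\item $t_k=\min I_k$ and $\mu(I_k)=J_k$;
\item $N_k^2(t_k-\min I_{k+1})\ge1/D_k$;
\item no $D_k$-successor of $b_k$ lies in $I_k$.
\end{enumerate}
Suppose that $I_{k+1}$ is given, with $\mu(I_{k+1})\ge J_{k+1}$. Apply Lemma~\ref{lem:exist} to an initial subinterval of $I_{k+1}$ of measure $\mu=1$. The resulting bubble satisfies the inequality in (b), so its frequency is at least $(D_k\tau)^{-1/2}\ge L_k$. Whenever possible, pass from the current bubble to a $D_k$-successor in $I_{k+1}$ such that the interval between their times has $\mu\le J_k$. By Proposition~\ref{prop:chains}, this process stops after at most $L_k-1$ steps. Let $b_k$ be the last bubble.

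If no step was taken, (b) holds by Lemma~\ref{lem:exist}. Otherwise it holds by the definition of a successor. Next,
\[
\mu([\min I_{k+1},t_k])\le1+(L_k-1)J_k=J_{k+1}-J_k,
\]
so there is an interval $I_k\subset I_{k+1}$ satisfying (a). Property (c) holds because the process stopped. This completes the construction.

Fix $s\in I_1$. By (b) we have $N_k\ge(D_k\tau)^{-1/2}\ge D_k$, and also $|I_k|\le\tau\le1/D_k$. Proposition~\ref{prop:radiation} therefore gives
\[
|\la u(s),\phi_{b_k}(s)\ra|\ge c/2,\qquad k=1,\dots,q.
\]
If $l<k$, then $b_l$ lies in $I_{l+1}\subset I_k$, and $N_l^2(t_l-t_k)\ge1/D_l\ge1/D_k$ by (b). By (c) and Lemma~\ref{lem:orth},
\[
|\la\phi_{b_k}(s),\phi_{b_l}(s)\ra_{\dot H^{-1/2}}|\lesssim D_k^{-1/4}\le1/q.
\]
For suitable complex numbers $z_k$ of modulus one, we conclude that
\[
\frac{qc}2\le\Big|\Big\la u(s),\sum_{k=1}^qz_k\phi_{b_k}(s)\Big\ra\Big|\lesssim E\,\Big\|\sum_{k=1}^qz_k\phi_{b_k}(s)\Big\|_{\dot H^{-1/2}}\lesssim Eq^{1/2}.
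\]
The implicit constant depends only on the torus, so this contradicts the choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T_+=\sup I<\infty$, and fix $t_0\in I$ with $0<T_+-t_0\le1$. By the hypothesis and Theorem~\ref{thm:bound}, $\|u\|_{X([t_0,t])}$ is bounded uniformly for $t<T_+$. In particular $\mu([t_0,T_+))<\infty$. By \eqref{eq:nl},
\[
\|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\|_{H^{1/2}}\lesssim_u\mu([t,t'])^{2/9}\longrightarrow0\qquad(t<t',\ t\to T_+).
\]
So $u(t)$ converges in $H^{1/2}$ as $t\to T_+$, and $u([t_0,T_+))$ is precompact. Proposition~\ref{prop:lwp}(1) then extends $u$ past $T_+$, contrary to maximality. The same argument applies to $\inf I$. Hence $I=\R$.

Uniqueness is part of Proposition~\ref{prop:lwp}(1). Finally, apply that statement to the compact set $u([-T,T])$ and iterate it over finitely many time steps of length $\tau_0$. All data close enough to $u_0$ then have solutions on $[-T,T]$, and these depend on the data in a Lipschitz manner in $X^{1/2}([-T,T])$.
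\end{proof}

\end{document}
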